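\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb M}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Minimal group actions on the Menger curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite group. We show that $G$ acts freely and minimally on the Menger curve, and that the action can be chosen without an invariant probability measure if and only if $G$ is nonamenable. Thus the Ghys--Margulis alternative, which holds on regular curves, fails on a locally connected curve for every nonamenable group without free subgroups. The action can be chosen strongly proximal exactly when $G$ is C$^*$-simple, and amenable exactly when $G$ is exact. Every $G$ also has one free minimal action on the Menger curve which realizes all of its essentially free probability preserving actions. The main tool is an insertion lemma which makes a prescribed pattern recur in a subshift while keeping control of local connectedness.
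\end{abstract}

\maketitle

\section{Introduction}

An amenable group preserves a probability measure whenever it acts on a compact space, and the simplest reason for a group to be nonamenable is that it contains $\mathbb Z*\mathbb Z$. Von Neumann's problem asks whether this is the only reason. It is so for linear groups by Tits \cite{Tits}, but not in general \cite{Ol, LM}. One may then fix a space and ask whether free subgroups account for all actions on that space without an invariant measure. Ghys conjectured this for the circle, and Margulis proved it.

\begin{thm}\cite{Mar}
A group of homeomorphisms of $\mathbb S^1$ which preserves no probability measure contains $\mathbb Z*\mathbb Z$.
\end{thm}

This alternative has since been carried to larger and larger classes of curves, that is, of one-dimensional continua. Duchesne and Monod \cite{DM} proved it for local dendrites. Shi, Xu and Ye \cite{SXY} showed that a minimal action on a totally regular curve is conjugate to an isometric action on $\mathbb S^1$ or has a quasi-Schottky subgroup. The following is due to Shi, Wang and Yu, who also report related work of Xu.

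\begin{thm}\cite[Theorems B and 7.6]{SWY}\label{regular}
Let a countable group $G$ act on a regular curve. If there is no invariant probability measure, then $G$ contains $\mathbb Z*\mathbb Z$. If there is one and the action is minimal, then it is conjugate to an isometric action on $\mathbb S^1$.
\end{thm}

Regular curves are locally connected. It is natural to ask whether these results hold on all locally connected curves, and more broadly which groups can act minimally on such a curve. The basic test case is the Menger curve $\M$, the only homogeneous locally connected curve besides the circle \cite{And}. Our main theorem answers both questions.

\begin{thm}\label{main}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item There is a free minimal action of $G$ on $\M$ such that every essentially free measure preserving action of $G$ on a standard probability space is isomorphic to $(\M,\nu)$ for some invariant probability measure $\nu$.
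\item There is a free minimal action of $G$ on $\M$ without an invariant probability measure if and only if $G$ is nonamenable.
\item There is a free, minimal and strongly proximal action of $G$ on $\M$ if and only if $G$ is C$^*$-simple.
\item There is a free, minimal and amenable action of $G$ on $\M$ if and only if $G$ is exact.
\end{enumerate}
\end{thm}

So both halves of Theorem \ref{regular} fail on $\M$, and no restriction on the group other than nonamenability can replace the first half. The Lodha--Moore group is finitely presented, torsion-free and nonamenable, and does not contain $\mathbb Z*\mathbb Z$ \cite{LM}. Noncyclic free Burnside groups of large odd exponent are C$^*$-simple \cite{OO}. This gives the following.

\begin{cor}
The Ghys--Margulis alternative fails for free minimal actions of finitely presented torsion-free groups on $\M$. It also fails for free, minimal and strongly proximal actions of finitely generated groups of finite exponent on $\M$.
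\end{cor}

Actions on $\M$ were known for special classes of groups. Minimal homeomorphisms of $\M$ go back to Anderson (see \cite{Got}), and $\M$ is the boundary of a random hyperbolic group \cite{DGP}. Countable residually finite groups act freely on $\M$ by results of Dranishnikov \cite{Dra} and Sakai \cite{Sak}, as observed in \cite{DM}; those actions pass through profinite groups, so they preserve a measure and are not minimal.

For arbitrary groups, the closest results concern the Cantor set and the Hilbert cube. These two spaces detect amenability \cite{GH, BF} and exactness \cite{AMP}. Free or minimal Cantor actions, with or without invariant measures, are constructed in \cite{HM, GJS, Wei, Elek, RS}; part (1) is a connected counterpart of the theorems of Weiss and Elek. Part (3) starts from the Kalantar--Kennedy characterization of C$^*$-simplicity \cite{KK}.

Parts (2)--(4) are consequences of an approximation theorem.

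\begin{thm}\label{approx}
Let $G$ be a countably infinite group. For each $n\ge0$ let $\CC_n$ be a nonempty compact convex invariant subset of a shift $([0,1]^{k_n})^G$, let $W_n\subset G$ be finite, and let $\tau_n>0$. Then there are a free minimal action of $G$ on $\M$ and continuous equivariant maps $\varphi_n:\M\to([0,1]^{k_n})^G$ such that every $\varphi_n(x)$ is within $\tau_n$ of a point of $\CC_n$ on $W_n$. If $G$ is C$^*$-simple, the action can be taken strongly proximal.
\end{thm}

Two classical ideas enter the proof. Minimality comes from copying patterns along widely separated sets, as in \cite{GJS, Wei, Elek, GTWZ}. Dimension one comes from Menger's rule that only one coordinate moves at a time. There are two difficulties: a subshift without an invariant measure need not allow a pattern to be copied into a given configuration, and local connectedness must survive infinitely many rounds of copying. We meet both by working with subshifts that are connected by short chains in the \emph{uniform} metric. A pattern is inserted by running slowly through such a chain on concentric shells, at the cost of a small error.

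The method gives no information on the Sierpi\'nski carpet or on surfaces, and we do not settle the alternative for those spaces.

\medskip
{\bf Note.} From now on $G$ is a countably infinite discrete group.

\medskip
Section 2 collects known facts. In Section 3 we define the subshifts we use, called models, and construct examples. Section 4 lowers the dimension of a model, and Section 5 proves the insertion lemma. We prove Theorem \ref{approx} in Section 6 and Theorem \ref{main} in Section 7.

\section{Preliminaries}

Here we fix notation and state the results from continuum theory and group theory on which the proofs depend.

\subsection{Characterizations of Peano continua and the Menger curve}
A \emph{Peano continuum} is a nonempty, connected, locally connected, compact metric space. In such a space, the components of an open set are open and arcwise connected \cite[Chapter 8]{Nad}. We use the following theorems of Sierpi\'nski and Bestvina.

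\begin{thm}\cite[Theorem 8.4]{Nad}\label{sierpinski}
A continuum which, for every $\varepsilon>0$, is a finite union of subcontinua of diameter less than $\varepsilon$ is a Peano continuum.
\end{thm}

\begin{thm}\cite{Bes}\label{bestvina}
A one-dimensional Peano continuum $X$ is homeomorphic to $\M$ if any two paths $[0,1]\to X$ can be uniformly approximated by paths with disjoint images.
\end{thm}

We also need two elementary facts. A compact metric space has dimension at most one if it admits continuous maps into finite graphs whose fibers are uniformly as small as we please. In a compact metric space, a Hausdorff limit of sets $A_i$ is connected if any two points of $A_i$ are joined by a finite sequence in $A_i$ with steps at most $\delta_i$, where $\delta_i\to0$.

\subsection{Separated sets and shifts}
Fix a left invariant integer-valued metric $d$ on $G$ whose balls $B_r=\{g:d(e,g)\le r\}$ are finite. Then $WB_r$ is the $r$-neighborhood of $W\subset G$. We call elements of $G$ \emph{sites}. A set of sites is \emph{$L$-separated} if its distinct points are at distance greater than $L$. Greedy coloring splits $G$ into at most $|B_L|$ sets that are $L$-separated.

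Put $[m]=\{1,\dots,m\}$, $Q_m=[0,1]^{G\times[m]}$ and $Q=[0,1]^{G\times\{1,2,\dots\}}$, with the action $(gx)(h,i)=x(g^{-1}h,i)$. The index $i$ is the \emph{layer} of the coordinate $(h,i)$. We regard $Q_m$ as a subset of $Q$ by filling the other layers with zeros. Write
\[
\|x\|=\sup_{h,i}|x(h,i)|,\qquad \|x\|_{r,m}=\max_{h\in B_r,\ i\le m}|x(h,i)|.
\]
Topological terms always refer to the product topology, which is given by
\[
\rho(x,y)=\max_{h,i}\frac{|x(h,i)-y(h,i)|}{i+d(e,h)}.
\]
We have $\rho(x,y)\le\|x-y\|$ and, for $r,m\ge1$,
\begin{equation}\label{rho}
\rho(x,y)\le\max\{\|x-y\|_{r,m},\,1/r,\,1/m\}.
\end{equation}

\subsection{Amenability, exactness and boundaries}
The next criterion is due to Dixmier. If its conclusion failed, the Hahn--Banach theorem would give a right invariant mean on $G$.

\begin{lem}\label{dixmier}
If $G$ is nonamenable, there are $f_1,\dots,f_k:G\to[0,1]$, $g_1,\dots,g_k\in G$ and $c>0$ such that $\sum_i(f_i(hg_i)-f_i(h))\ge c$ for all $h\in G$.
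\end{lem}

An action on a compact space $X$ is \emph{amenable} if there are continuous maps $b_n:X\to{\rm Prob}(G)$ with $\sup_x\|s\,b_n(s^{-1}x)-b_n(x)\|_1\to0$ for every $s\in G$.

\begin{thm}\cite[Chapter 5]{BO}\label{exact}
The following are equivalent: $G$ is exact; $G$ has an amenable action on a compact space; for every $n\ge1$ there are a finite set $T\subset G$ and probability measures $a_h$ supported on $hT$ $(h\in G)$ with $\|a_h-a_{h'}\|_1\le1/n$ whenever $d(h,h')\le n$.
\end{thm}

An action on a compact Hausdorff space is \emph{strongly proximal} if the orbit closure of every Radon probability measure contains a Dirac measure. If it is also minimal, the space is a \emph{boundary}, and each such orbit closure contains all Dirac measures. The group $G$ is \emph{C$^*$-simple} if its reduced C$^*$-algebra is simple.

\begin{thm}\cite{KK}\label{kk}
$G$ is C$^*$-simple if and only if it has a topologically free boundary, or equivalently a boundary containing a point with trivial stabilizer.
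\end{thm}

\subsection{Borel colorings}

\begin{thm}\cite[Section 4]{KST}\label{kst}
A Borel graph of degree at most $\Delta<\infty$ on a standard Borel space has a Borel maximal independent set and a Borel proper coloring with $\Delta+1$ colors.
\end{thm}

\section{Existence of models}

A \emph{mesh} is a number $\delta=2^{-j}$ with $j\ge4$ an integer. Put $I_\delta=\delta\mathbb Z\cap[0,1]$. Two points of $I_\delta^{G\times[m]}$ are \emph{adjacent} if $\|x-y\|\le\delta$. A \emph{chain} is a finite sequence in which consecutive terms are adjacent. It is a \emph{$W$-chain} if all its terms agree at the sites of $W$. A set is \emph{chained} if any two of its points are joined by a chain inside it.

To \emph{move} a set of coordinates to prescribed values means to change them simultaneously and monotonically, in steps of one mesh, each stopping at its target. This produces a chain of length at most $1/\delta$.

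\begin{defin}\label{model}
A \emph{model} of width $m$ and mesh $\delta$ is a nonempty, closed, invariant, chained set $Y\subset I_\delta^{G\times[m]}$ with the following property.
\begin{itemize}
\item[(F)] For each finite $W\subset G$ there are an integer $N$ and a finite cover of $Y$ such that any two points in one member of the cover are joined by a $W$-chain in $Y$ of length at most $N$.
\end{itemize}
Two points of $Y$ are in the same \emph{$W$-class} if a $W$-chain in $Y$ joins them.
\end{defin}

\begin{lem}\label{classes}
A model has finitely many $W$-classes. They are open and closed, and any two points of one class are joined by a $W$-chain of bounded length.
\end{lem}

\begin{proof}
Suppose the cover in (F) has $k$ members. Each lies in one class, and contains at most $N+1$ terms of a shortest $W$-chain between two given points. So such a chain has length less than $k(N+1)$. A limit of $W$-chains of fixed length is a $W$-chain. Hence the classes are closed, and being finite in number they are open.
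\end{proof}

Taking $W=\emptyset$, we see that any two points of a model are joined by a chain of bounded length. The same compactness argument shows that if a set satisfies Definition \ref{model} except for closedness, then its closure is a model. A product of two models with the same mesh is a model, whose layers are those of the first factor followed by those of the second.

\begin{lem}\label{convex}
Let $\CC\subset Q_m$ be nonempty, compact, convex and invariant. Round all coordinates of the points of $\CC$ down to $I_\delta$, and let $A$ be the closure of the resulting set. Then $A$ is a model, and each point of $A$ is within $\delta$ of a point of $\CC$ in the norm $\|\cdot\|$.
\end{lem}

\begin{proof}
Divide a segment in $\CC$ into $1/\delta$ equal parts and round the division points. This gives a chain. If the rounded endpoints agree on $W$, it is a $W$-chain, since rounding is monotone. The last assertion follows from compactness.
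\end{proof}

In particular, the \emph{full model} $I_\delta^{G\times[m]}$ is a model. The next models will make the action free.

\begin{lem}\label{free}
For $s\ne e$, let $Z_s$ be the set of $z\in I_\delta^{G\times[9]}$ such that for each $h$ there is $i$ with $|z(h,i)-z(hs,i)|=1$. Then $Z_s$ is a model.
\end{lem}

\begin{proof}
The set is closed and invariant. The indicator functions of the colors in a proper $3$-coloring of the graph $h\sim hs$ give a point of it. Call a pair of coordinates $\{(h,i),(hs,i)\}$ as in the statement a \emph{witness} for $h$.

Let $W$ be finite, put $H=W\cup Ws^{-1}$, and let $z,z'\in Z_s$ agree on $H\cup Hs$. Fix a witness for each $h$ in $z$ and in $z'$, using the same one when $h\in H$. For each $h\notin H$ in turn, choose a \emph{spare pair} $\{(h,i),(hs,i)\}$ disjoint from all fixed witnesses and all earlier spare pairs. Only pairs belonging to $hs^{-1}$, $h$ or $hs$ can interfere, so at most eight values of $i$ are excluded.

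Starting from $z$, move each spare pair to the values $(0,1)$. Then move all other coordinates to their values in $z'$. Finally move the spare pairs to their values in $z'$. In each of the three stages every $h$ has a witness which stays fixed. We get a $W$-chain in $Z_s$ of length at most $3/\delta$. This proves (F), and the case $W=\emptyset$ shows that $Z_s$ is chained.
\end{proof}

An \emph{$L$-marker model} is a model $Z$ of width one such that $\{h:z(h)>1/2\}$ is $L$-separated for every $z\in Z$. We need two kinds.

\begin{lem}\label{marker}
Let $L\ge1$, choose $g_0$ with $d(e,g_0)>4L$, and put $E_0=L+d(e,g_0)$. Let $Z$ be the set of $z\in I_\delta^G$ whose support is $L$-separated and which take the value $1$ somewhere in every ball of radius $E_0$. Then $Z$ is an $L$-marker model. It contains the indicator function of every maximal $L$-separated set.
\end{lem}

\begin{proof}
The last assertion is clear, and $Z$ is closed and invariant. Let $W$ be finite, possibly empty, and let $z,z'\in Z$ agree on $W^+=WB_{2E_0+L}$. It suffices to join them by a $W$-chain of bounded length. Let $S_0=\{h\in W^+:z(h)=1\}$.

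Call $u\in Z$ \emph{saturated} if it takes only the values $0,1$ outside $W$, and no site outside $W$ can be added to its support without destroying separation. We can saturate any $u$ along a $W$-chain of length at most $2/\delta$: move the values less than $1$ outside $W$ to $0$, and then move a maximal permitted set of sites outside $W$ to $1$. So we may assume that $z,z'$ are saturated, agree on $W$, and equal $1$ on $S_0$. Let $S'$ be the support of $z'$.

Split $G$ into finitely many $(2E_0+2L)$-separated sets $F$. Start with $u=z$ and treat each $F$ in turn, as follows. Let $H$ be the set of sites of $S'\cap F$ outside the support of $u$. Move $u$ to $0$ on $HB_L$, then to $1$ on $H$, and saturate again. No site of $S'$ is removed from the support, because $S'$ is $L$-separated. In particular $u$ does not change on $W\cup S_0$. At the end the support of $u$ contains $S'$, so $u=z'$ by saturation.

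It remains to check that each ball $cB_{E_0}$ keeps a value $1$ during a removal. If the ball lies in $W^+$, it meets $S_0$. Otherwise all its points are at distance greater than $L$ from $W$. By saturation, before the removal there are sites with value $1$ within distance $L$ of $c$ and of $cg_0$. They lie in the ball and are more than $2L$ apart. If both were removed, $H$ would contain two distinct points at distance at most $2E_0+2L$, which is impossible.
\end{proof}

The Hahn--Banach averaging in the next proof is familiar from the theory of C$^*$-simplicity (see \cite{Haa}).

\begin{lem}\label{proxmarker}
Let $G$ be C$^*$-simple. For all $L$, $\delta$ and $\eta>0$ there are an $L$-marker model $Z$ of mesh $\delta$ and a finitely supported probability measure $\lambda$ on $G$, with all atoms at most $\eta$, such that $\lambda\{h:z(h)\ge3/4\}\ge1-\eta$ for all $z\in Z$.
\end{lem}

\begin{proof}
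Take a boundary $\partial$ with a point $\xi_0$ of trivial stabilizer. Choose a neighborhood $U$ of $\xi_0$ with $gU\cap U=\emptyset$ for $g\in B_L\setminus\{e\}$, and a continuous $f:\partial\to[0,1]$ vanishing off $U$ with $f(\xi_0)=1$. Write $f_h(\xi)=f(h^{-1}\xi)$. The functions $a_\nu(h)=\int f_h\,d\nu$, for $\nu\in{\rm Prob}(\partial)$, form a compact convex invariant set. Let $Z$ be its model from Lemma \ref{convex}. Since $a_\nu(h)+a_\nu(h')\le1$ when $0<d(h,h')\le L$, it is an $L$-marker model.

As $\partial$ is a boundary, $\sup_ha_\nu(h)=1$ for every $\nu$. By the Hahn--Banach theorem, some finite convex combination $\sum\lambda(h)f_h$ exceeds $1-\eta/4$ everywhere. Left translates of $\lambda$ have the same property. Averaging many translates with disjoint supports, we make all atoms at most $\eta$. Now $\lambda\{h:a_\nu(h)<3/4\}\le\eta$ for all $\nu$. Since $3/4\in I_\delta$, this inequality passes to $Z$.
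\end{proof}

\section{Models induced by subdivision}

The following relation lets us carry connected sets from one model to the next.

\begin{defin}
Let $Y$ and $Y'$ be models of widths $m\le m'$, each with its own mesh. We call $Y'$ an \emph{$(r,\varepsilon)$-refinement} of $Y$ if it is covered by nonempty chained subsets $D(y)$, $y\in Y$, such that
\begin{enumerate}
\item $D(y)\cap D(y')\neq\emptyset$ whenever $y$ and $y'$ are adjacent;
\item $\|x-y\|_{r,m}\le\varepsilon$ for all $x\in D(y)$.
\end{enumerate}
The points of $D(y)$ are the \emph{descendants} of $y$.
\end{defin}

The descendants of a chained set form a chained set. If $Y,Z$ are models of mesh $\delta$, then $Y\times Z$ is an $(r,\delta)$-refinement of $Y$ for every $r$: take $D(y)=\{y'\in Y:\|y'-y\|\le\delta\}\times Z$.

\begin{lem}\label{subdivision}
Let $Y$ be a model of width $m$ and mesh $\delta$. For every $r$ and every mesh $\delta'\le\delta$ there is a model $Y'\supset Y$ of width $m$ and mesh $\delta'$ such that:
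\begin{enumerate}
\item $Y'$ is an $(r,\delta)$-refinement of $Y$;
\item each $x\in Y'$ has at most one coordinate in $B_r\times[m]$ with value outside $I_\delta$;
\item any $x,x'\in Y'$ with $\|x-x'\|<\delta$ lie in a chained subset of $Y'$ of $\|\cdot\|$-diameter at most $4\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a coordinate of $x\in I_{\delta'}^{G\times[m]}$ \emph{exceptional} if its value is not in $I_\delta$. Let $D(y)$ be the set of such $x$ for which $\|x-y\|\le\delta$ and any two distinct exceptional coordinates lie at sites more than $2r$ apart. Put $Y'=\bigcup_yD(y)$. This set is closed and invariant, and satisfies (2). Each $D(y)$ contains all points of $Y$ adjacent to $y$.

Fix a finite set $W$ and put $W^+=WB_{2r}$. Given $x\in D(y)$, first move its exceptional coordinates outside $W$ to their values in $y$. Next split $G\setminus W^+$ into at most $|B_{2r}|$ sets $S$ that are $2r$-separated. For each $S$ and each layer $i$ in turn, move the coordinates in $S\times\{i\}$ to their values in $y$. This is a $W$-chain in $D(y)$ of bounded length. Its endpoint $\langle x,y\rangle$ equals $y$ off $W^+$, has no exceptional coordinate off $W$, and is determined on $W^+$ by the restrictions of $x$ and $y$ to $W^+$. The case $W=\emptyset$ shows that $D(y)$ is chained. Hence so is $Y'$.

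Sort the pairs $(x,y)$ with $x\in D(y)$ by the restriction $x|_{W^+}$ and the $W^+$-class of $y$. There are finitely many sorts. Let $(x,y)$ and $(x',y')$ be of the same sort, and take a $W^+$-chain $y=y_0,\dots,y_N=y'$ of bounded length. Let $x_j$ equal $\langle x,y\rangle$ on $W^+$ and $y_j$ elsewhere. Then $x_j\in D(y_{j+1})$ and $x_{j+1}=\langle x_j,y_{j+1}\rangle$. Also $x_0=\langle x,y\rangle$ and $x_N=\langle x',y'\rangle$. This proves (F), and with it (1).

For (3), let $x\in D(y)$ and $x'\in D(y')$. At each coordinate, take the smallest closed interval with endpoints in $I_\delta$ containing the value of $x$, and do the same for $x'$. The two intervals share an endpoint, because $\|x-x'\|<\delta$. These common endpoints define a point of $D(y)\cap D(y')$. So $D(y)\cup D(y')$ is the required set.
\end{proof}

\section{An insertion lemma for models}

We now force a given pattern to appear at almost all marked sites. Two failures are allowed in each large ball. One lets us keep a prescribed window unchanged, and the other lets us rebuild the remaining copies one at a time.

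\begin{lem}[Insertion lemma]\label{insertion}
Let $Y$ be a model of width $m$ and mesh $\delta$, let $p\in Y$, and let $w\ge1$ be an integer. There is an integer $R$ with the following property. For every $3R$-marker model $Z$ of mesh $\delta$ and every integer $E\ge1$, there is a model $Y'\subset I_\delta^{G\times[m]}\times Z$ of mesh $\delta$ such that:
\begin{enumerate}
\item $Y'$ is a $(w,\delta)$-refinement of $Y$;
\item if $(x,z)\in Y'$, then $h^{-1}x$ agrees with $p$ on $B_w$ for all but at most two of the sites $h\in B_E$ with $z(h)\ge3/4$;
\item there is a continuous equivariant map $Y\times Z\to Y'$, $(y,z)\mapsto(x,z)$, such that $x$ and $y$ agree at every site $g$ for which $z\le1/2$ on $gB_R$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\ell\ge2$ such that any two points of $Y$ are joined by a chain of length $\ell-1$. Put
\[
R=\ell(2w+1),\qquad j(t)=\max\Bigl\{0,\ \ell-\Bigl\lfloor\frac{t}{2w+1}\Bigr\rfloor\Bigr\}.
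\]
Thus $j(t)=\ell$ for $t\le w$ and $j(t)=0$ for $t\ge R$. On an interval of length $2w$, the function $j$ takes one value or two consecutive values.

For $h\in G$, let $\Gamma_h$ be the finite set of $hB_R$-classes of $Y$. Each class $K$ has a well defined value $K(g)\in I_\delta^m$ at each $g\in hB_R$. Two classes are \emph{adjacent} if they contain adjacent points; their values then differ by at most $\delta$. A \emph{walk} at $h$ is a sequence $(K_0,\dots,K_\ell)$ in $\Gamma_h$ whose consecutive terms are adjacent. It is \emph{full} if $hp\in K_\ell$. By the choice of $\ell$, every class begins a full walk with $K_0=K_1$.

The \emph{truncation} of a walk at $t$ is the walk $(K_{\min(i,t)})_{i=0}^\ell$. Successive truncations are termwise adjacent. So any walk can be changed into any other with the same first term in $2\ell$ termwise adjacent steps, passing through the constant walk.

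For $z\in Z$, call $h$ \emph{active} if $z(h)>1/2$. A \emph{state} is a triple $(y,z,(\beta_h)_{h\in G})$ with $y\in Y$ and $z\in Z$ such that:
\begin{itemize}
\item $\beta_h$ is a walk at $h$ which begins with the class of $y$, and is constant unless $h$ is active;
\item each ball of radius $E$ contains at most two \emph{defects}, a defect being a site $h$ where $z(h)\ge3/4$ and $\beta_h$ is not full.
\end{itemize}
We call $y$ the \emph{background}. The balls $hB_R$ around active sites are disjoint. The \emph{picture} of the state is $(x,z)$, where
\[
x(g)=\begin{cases}
K_{j(d(g,h))}(g)&\text{if $g\in hB_R$, $h$ is active and $\beta_h=(K_0,\dots,K_\ell)$,}\\
y(g)&\text{if $g$ lies in no such ball.}
\end{cases}
\]
Note that $x=y$ on $hB_R$ if $h$ is active and $\beta_h$ is constant.

Let $Y'$ be the set of all pictures. It is invariant. Since classes are open and closed, the states form a compact space on which the picture is continuous, so $Y'$ is closed. If $h$ is active and $\beta_h$ is full, then $x=hp$ on $hB_w$. This gives (2). For (3), fix a full walk from each class in $\Gamma_e$. Given $(y,z)$, use the translates of these walks at the active sites, and constant walks elsewhere.

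It remains to prove (F) and to construct the sets $D(y)$. We pass between states by two kinds of \emph{steps}:
\begin{itemize}
\item[(I)] keep $z$, replace $y$ by an adjacent point, and replace every walk by a termwise adjacent walk;
\item[(II)] keep $y$ and all walks, and replace $z$ by an adjacent point.
\end{itemize}
In both cases the two pictures are adjacent. Observe that any set of defects can be \emph{repaired} in $2\ell$ steps, by changing their walks simultaneously into full walks. No new defect appears while this is done.

Let $P\subset G$ be finite. A state is \emph{$P$-calm} if all its defects lie in $P$, and each ball of radius $E$ not contained in $P$ has at most one defect. It is \emph{$P$-standard} if it is $P$-calm and, for each $h\notin P$, the walk $\beta_h$ is constant when $z(h)<5/8$, and is full with $K_0=K_1$ when $z(h)\ge5/8$.

\medskip
\noindent{\bf Claim 1.} {\it Two $P$-calm states with the same $y$, the same $z$ and the same walks on $P$ are joined by boundedly many steps which keep these data. In particular, each $P$-calm state is so joined to a $P$-standard one.}

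\medskip
Split $G\setminus P$ into at most $|B_{2E}|$ sets that are $2E$-separated. For each set in turn, change its walks into the desired ones in $2\ell$ steps. A ball of radius $E$ contained in $P$ is not affected. Any other such ball has at most one defect in $P$ and at most one site under change. So all intermediate triples are states.

\medskip
\noindent{\bf Claim 2.} {\it In a $P$-standard state, we can replace $y$ or $z$ by any adjacent point through a step of type} (I) {\it or} (II), {\it as far as the sites outside $P$ are concerned, without creating a defect outside $P$.}

\medskip
To replace $y$ by $y'$, consider $h\notin P$. If $z(h)<5/8$, use the constant walk at the class of $y'$. Otherwise replace only $K_0$ by the class of $y'$; the result is a full walk because $y\in K_1$. To replace $z$ by $z'$, recall that $\delta\le1/16$. A site with $z(h)\ge5/8$ is active for $z'$, and a site with $z'(h)\ge3/4$ has $z(h)\ge5/8$. This proves the claim. Each time we use it, we will say what happens on $P$.

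\medskip
\noindent{\bf Claim 3.} {\it $Y'$ satisfies} (F).

\medskip
Let $W$ be finite, and put $P_0=WB_R$ and $P=P_0B_{2E}$. Given a state, repair its defects outside $P_0$. The picture does not change on $W$. The new state is $P$-calm, because a ball of radius $E$ which meets $P_0$ lies in $P$.

Sort the $P$-calm states by the $PB_R$-class of $y$, the $P$-class of $z$, and the walks on $P$. There are finitely many sorts. Take two states of the same sort. Join their backgrounds by a $PB_R$-chain and their points of $Z$ by a $P$-chain, both of bounded length. Along these chains, neither $z|_P$ nor the class of $y$ in $\Gamma_h$, for $h\in P$, changes. We can therefore follow the two chains by applying Claims 1 and 2 alternately, keeping the walks and the defects on $P$ as they are. A last application of Claim 1 reaches the second state. The number of steps is bounded and the picture on $W$ never changes.

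\medskip
For the rest of the proof let $P=B_wB_R$. Its diameter is at most $2w+2R<3R$, so it contains at most one active site, whatever $z$ is. Hence every state with no defect outside $P$ is $P$-calm. Call such a state \emph{clean} if all its walks on $P$ are constant. Clean states exist for all $(y,z)$, and their pictures have $x=y$ on $B_w$.

Apply Claims 1 and 2 with constant walks on $P$. Since $Z$ is chained, any two clean states with background $y$ are joined by steps along which $x=y$ on $B_w$. Moreover, if $y'$ is adjacent to $y$, one step leads from some clean state with background $y$ to one with background $y'$.

Let $D(y)$ be the set of points of $Y'$ joined to the picture of a clean state with background $y$ by a chain in $Y'$ along which $\|x-y\|_{w,m}\le\delta$. By the last paragraph, $D(y)$ is nonempty and chained, and meets $D(y')$ when $y'$ is adjacent to $y$.

\medskip
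\noindent{\bf Claim 4.} {\it The sets $D(y)$ cover $Y'$.}

\medskip
Take any state and repair its defects outside $P$, which does not change the picture on $B_w$. If the result is clean, we are done. Otherwise exactly one $h\in P$ has a nonconstant walk $(K_0,\dots,K_\ell)$. Let $t$ be the least value of $j(d(g,h))$ for $g\in B_w$; the only other possible value is $t+1$. Truncate the walk successively down to $t$. The picture on $B_w$ changes at most once, and by at most $\delta$. If $t=0$, the state is now clean.

Suppose $t\ge1$. Then $B_w\subset hB_R$, and $x(g)=K_t(g)$ on $B_w$. We now pull the background along the walk. For $0\le a\le t$ consider the walk
\[
\beta^a=\bigl(K_{\min(\max(i,a),t)}\bigr)_{i=0}^\ell .
\]
The present walk is $\beta^0$, the walk $\beta^t$ is constant, and $\beta^{a+1}$ is termwise adjacent to $\beta^a$. Suppose the walk at $h$ is $\beta^a$ with $a<t$, so that $y\in K_a$. Keeping this walk, move $y$ along a chain in $K_a$ to a point adjacent to some $y'\in K_{a+1}$. Then replace $y$ by $y'$ and $\beta^a$ by $\beta^{a+1}$ in one step. All this is allowed by Claims 1 and 2, with constant walks at the other sites of $P$.

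Every $\beta^a$ has the term $K_t$ in all positions $i\ge t$, so the picture on $B_w$ stays fixed. We end at a clean state with some background $y^*\in K_t$. All pictures met on the way are within $\delta$ of $y^*$ on $B_w$, so the original picture lies in $D(y^*)$.

\medskip
As $Y$ is chained, Claim 4 shows that $Y'$ is chained. Thus $Y'$ is a model and (1) holds.
\end{proof}

\section{Existence of minimal actions on the Menger curve}\label{construction}

\begin{proof}[Proof of Theorem \ref{approx}]
List $G\setminus\{e\}$ as $s_0,s_1,\dots$. We construct models $Y_n$ of width $m_n$ and mesh $\delta_n$, integers $r_n$ and numbers $\varepsilon_n$ such that
\begin{equation}\label{conditions}
m_n,r_n\ge2^n,\qquad W_n\cup\{s_n\}\subset B_{r_n},\qquad 4\delta_n\le\varepsilon_n\le\min\{2^{-n-2},\tau_n\}.
\end{equation}
Start with $Y_0=\{0\}$, of width one, and any $r_0,\varepsilon_0,\delta_0$ satisfying \eqref{conditions}. Round $n$ leads from $Y_n$ to $Y_{n+1}$ in three steps.

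\medskip
\noindent{\bf Step 1.} Let $A_n$ be the model of mesh $\delta_n$ given by $\CC_n$ and Lemma \ref{convex}. Put $U_n=Y_n\times A_n\times Z_{s_n}$, let $u_n$ be its width, and abbreviate $\|\cdot\|_{r_n,u_n}$ to $|\cdot|_n$. By \eqref{rho} and \eqref{conditions},
\begin{equation}\label{small}
|x-x'|_n\le16\delta_n\quad\Longrightarrow\quad\rho(x,x')\le2^{-n}.
\end{equation}
Choose $p_1,\dots,p_k\in U_n$ representing all restrictions of points of $U_n$ to $B_{r_n}$.

Let $\Lambda_n$ be the set of points of $[0,1]^{B_{r_n}\times[u_n]}$ with at most one coordinate outside $I_{\delta_n}$. It is a finite graph, hence a neighborhood retract. Choose $\varepsilon_{n+1}\le\tau_{n+1}$ so small that $\theta_n:=3\varepsilon_{n+1}\le\delta_n/8$, and that the closed $\theta_n$-neighborhood of $\Lambda_n$ retracts onto $\Lambda_n$ by a map moving points at most $\delta_n$. Choose a mesh $\delta_{n+1}\le\varepsilon_{n+1}/(4k+4)$.

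\medskip
\noindent{\bf Step 2.} Apply Lemma \ref{subdivision} to $U_n$, $r_n$ and $\delta_{n+1}$, obtaining $V_n\supset U_n$. Choose $w_1\ge r_n$ so large that the following holds.
\begin{itemize}
\item[$(*)$] Any $v,v'\in V_n$ with $\|v-v'\|_{w_1,u_n}\le\delta_n/2$ lie in a chained subset of $V_n$ of $|\cdot|_n$-diameter at most $4\delta_n$.
\end{itemize}
This is possible. Otherwise, as $w_1\to\infty$, a sequence of offending pairs would converge to a pair with $\|v-v'\|\le\delta_n/2$. Take the set given for this pair by Lemma \ref{subdivision}(3), and add the $B_{r_n}$-classes of $v$ and $v'$. The union is chained and has $|\cdot|_n$-diameter at most $4\delta_n$. Since classes are open, it contains an offending pair, a contradiction.

\medskip
\noindent{\bf Step 3.} Let $F_n$ be the full model of width $2^{n+1}$ and mesh $\delta_{n+1}$, and put $T_0=V_n\times F_n$. For $j=1,\dots,k$, let $q_j\in T_{j-1}$ be an iterated descendant of $p_j\in V_n$. Apply Lemma \ref{insertion} to $T_{j-1}$, $q_j$ and $w_j$, with a marker model and a radius $E_j$ specified below. Call the result $T_j$, and put $w_{j+1}=w_j+E_j$. Finally put $Y_{n+1}=T_k$, and choose $r_{n+1}\ge w_{k+1}$ so that \eqref{conditions} holds.

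Let $R$ be the constant given by Lemma \ref{insertion} at the step in question. We use one of two rules throughout the construction.
\begin{itemize}
\item[(A)] For general $G$, use Lemma \ref{marker} with an even $L\ge3R$ such that $|B_R|/|B_{L/2}|\le2^{-n}/k$. Take $E_j$ so that $B_{E_j}$ contains three disjoint balls of radius $E_0$.
\item[(B)] For C$^*$-simple $G$, we may instead use Lemma \ref{proxmarker} with $L=3R$ and $\eta=2^{-n-2}$. Take $E_j$ so that $B_{E_j}$ contains the support of the resulting measure $\lambda_j$.
\end{itemize}
Under either rule, Lemma \ref{insertion}(2) shows that for every $a\in T_j$ the set
\[
H_j(a)=\{h\in B_{E_j}:|h^{-1}a-q_j|_n=0\}
\]
is nonempty. Under rule (B), it has $\lambda_j$-measure at least $1-3\eta\ge1-2^{-n}$.

\medskip
In the sequence $Y_0,U_0,V_0,T_0,\dots,T_k=Y_1,U_1,\dots$, each model refines the preceding one. The parameters of the refinements in round $n$ are
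\[
(r_n,\delta_n),\ (r_n,\delta_n),\ (w_1,\delta_{n+1}),\ (w_1,\delta_{n+1}),\ (w_2,\delta_{n+1}),\dots,(w_k,\delta_{n+1}).
\]
The radii never decrease. The errors in round $n$ add up to at most $\varepsilon_n$. All errors after $V_n$, including those of later rounds, add up to at most $\theta_n$.

By \eqref{rho}, each descendant in $Y_{n+1}$ of $y\in Y_n$ is within $\rho$-distance $2^{-n}$ of $y$. So for a nonempty subset $A$ of any model in the sequence, the closures of its sets of descendants in $Y_i$ converge in the Hausdorff metric as $i\to\infty$. Call the limit $X(A)$. The operation $A\mapsto X(A)$ preserves inclusions and finite unions, and $X(A)$ is a continuum if $A$ is chained.

Put $X=X(Y_0)=\lim Y_i$. This is an invariant continuum in $Q$, and it equals $X(Y)$ for every model $Y$ in the sequence. A model has only finitely many restrictions to a ball, so in round $n$ we have the following.
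\begin{itemize}
\item[$(**)$] If $A\subset V_n$, each point of $X(A)$ is within $\theta_n$ of a point of $A$ on $B_{w_1}$, in all layers of $V_n$. If $A\subset T_j$ with $0\le j\le k$, the same holds on $B_{w_{j+1}}$, in all layers of $T_j$.
\end{itemize}
In particular,
\begin{equation}\label{near}
\text{for each $x\in X$ there is $j$ with } |x-p_j|_n\le\theta_n+\delta_n\le2\delta_n.
\end{equation}

\medskip
\noindent{\bf Claim 1.} {\it The action on $X$ is free, and the maps $\varphi_n$ exist.}

\medskip
Let $x\in X$. By \eqref{near}, in some layer of $Z_{s_n}$ the values of $x$ at $e$ and $s_n$ differ by at least $1-4\delta_n>0$. So $s_n^{-1}x\ne x$. Let $\varphi_n$ be the projection to the layers of $A_n$. By \eqref{near} and Lemma \ref{convex}, $\varphi_n(x)$ is within $3\delta_n\le\tau_n$ of a point of $\CC_n$ on $W_n$.

\medskip
\noindent{\bf Claim 2.} {\it The action is minimal. Under rule} (B) {\it it is strongly proximal.}

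\medskip
Fix $x'\in X$ and $n$, and choose $j$ with $|x'-p_j|_n\le2\delta_n$. Given $x\in X$, use $(**)$ to choose $a\in T_j$ within $\theta_n$ of $x$ on $B_{w_{j+1}}$. For $h\in H_j(a)$ we have $hB_{r_n}\subset B_{w_{j+1}}$, so $|h^{-1}x-q_j|_n\le\theta_n$. Also $|q_j-p_j|_n\le\theta_n$. Thus $\rho(h^{-1}x,x')\le2^{-n}$ by \eqref{small}. This proves minimality.

Under rule (B), for every $x$ this inequality holds for a set of $h$ of $\lambda_j$-measure at least $1-2^{-n}$. Integrate over $x$ against any probability measure $\nu$ on $X$. We find $h$ such that $h^{-1}\nu$ gives mass at least $1-2^{-n}$ to the closed $2^{-n}$-ball about $x'$. So the orbit closure of $\nu$ contains the Dirac measure at $x'$.

\medskip
\noindent{\bf Claim 3.} {\it $X$ is a one-dimensional Peano continuum.}

\medskip
As $K$ runs through the finitely many $B_{r_n}$-classes of $V_n$, the continua $X(K)$ cover $X$. By $(**)$ and \eqref{small}, they have diameter at most $2^{-n}$. So $X$ is a Peano continuum by Theorem \ref{sierpinski}.

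By $(**)$ and Lemma \ref{subdivision}(2), restriction to $B_{r_n}\times[u_n]$ maps $X$ into the closed $\theta_n$-neighborhood of $\Lambda_n$. Composing with the retraction gives a continuous map $X\to\Lambda_n$ whose fibers have $|\cdot|_n$-diameter at most $2\delta_n$. Hence $\dim X\le1$. The continuum $X$ is nondegenerate by Claim 1, so $\dim X=1$.

\medskip
\noindent{\bf Claim 4.} {\it Any two paths in $X$ can be approximated by disjoint paths.}

\medskip
Fix $n$, and let $c(x)=x(e,u_n+1)$ be the value at $e$ in the first layer of $F_n$. Let $f:[0,1]\to X$ be a path. Choose $0=t_0<\dots<t_N=1$ so that each $f([t_{i-1},t_i])$ has $\|\cdot\|_{w_1,u_n}$-diameter at most $\delta_n/4$. By $(**)$ there are $v_i\in V_n$ with $\|v_i-f(t_i)\|_{w_1,u_n}\le\theta_n\le\delta_n/8$. By $(*)$, the points $v_{i-1},v_i$ lie in a chained set $S_i\subset V_n$ of $|\cdot|_n$-diameter at most $4\delta_n$.

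Choose $x_i\in X(\{(v_i,0)\})$, where $0\in F_n$ is the constant configuration. The continuum $X(S_i\times\{0\})$ contains $x_{i-1}$ and $x_i$. By $(**)$ it lies in the open set
\[
\{x\in X:\ |x-f(t_i)|_n<5\delta_n,\ c(x)<1/2\}.
\]
So $x_{i-1}$ and $x_i$ are joined by a path in this open set. Concatenating and using \eqref{small}, we get a path within $2^{-n}$ of $f$ on which $c<1/2$. The same argument with the constant configuration $1$ approximates any other path by one on which $c>1/2$.

\medskip
By Claims 3 and 4 and Theorem \ref{bestvina}, $X$ is homeomorphic to $\M$.
\end{proof}

\section{Existence and nonexistence of invariant measures}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The conditions in (2), (3) and (4) are necessary by the definition of amenability, Theorem \ref{kk} and Theorem \ref{exact}, respectively. Sufficiency in (3) is contained in Theorem \ref{approx}. Three assertions remain. Any set $\CC_n$ not specified below is $\{0\}$.

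\medskip
\noindent{\bf Part (2).} Let $G$ be nonamenable. With the notation of Lemma \ref{dixmier}, put
\[
\CC_0=\Bigl\{x\in Q_k:\ \sum_{i=1}^k\bigl(x(hg_i,i)-x(h,i)\bigr)\ge c\ \text{ for all }h\in G\Bigr\}.
\]
This set is nonempty, compact, convex and invariant. Apply Theorem \ref{approx} with $W_0=\{e,g_1,\dots,g_k\}$ and $\tau_0=c/(4k)$. The continuous functions $\phi_i(x)=\varphi_0(x)(e,i)$ satisfy
\[
\sum_{i=1}^k\bigl(\phi_i(g_i^{-1}x)-\phi_i(x)\bigr)\ge c/2\qquad(x\in\M).
\]
The left side would have integral zero against an invariant probability measure. So there is none.

\medskip
\noindent{\bf Part (4).} Let $G$ be exact. For $n\ge1$, take $T$ as in Theorem \ref{exact} and index layers by $T$. Let $\CC_n$ consist of the configurations $(h,t)\mapsto a_h(ht)$, where $(a_h)$ runs through all families as in that theorem with this $T$. The set $\CC_n$ is nonempty, compact, convex and invariant. Apply Theorem \ref{approx} with $W_n=B_n$ and $\tau_n=1/(2n|T|)$.

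Let $b_n(x)$ be the measure on $T$ with mass $\varphi_n(x)(e,t)$ at $t$. Then $s\,b_n(s^{-1}x)$ has mass $\varphi_n(x)(s,t)$ at $st$. So for each $x$ there is a family $(a_h)$ with $\|s\,b_n(s^{-1}x)-a_s\|_1\le1/(2n)$ for all $s\in B_n$. It follows that $\|s\,b_n(s^{-1}x)-b_n(x)\|_1\le2/n$ for these $s$, and that the total mass of $b_n(x)$ is within $1/(2n)$ of $1$. Normalizing $b_n$ shows that the action is amenable.

\medskip
\noindent{\bf Part (1).} Let $X$ be constructed as in Section \ref{construction}, with rule (A) and all $\CC_n=\{0\}$. Let $G$ act essentially freely on a standard probability space $(\Omega,\mu)$, preserving $\mu$. After removing a null set, the action is free and Borel. For a Borel set $D\subset\Omega$, define the equivariant map $\chi_D:\Omega\to\{0,1\}^G$ by $\chi_D(\omega)(h)=1_D(h^{-1}\omega)$. Fix Borel sets $D_1,D_2,\dots$ which separate the points of $\Omega$.

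We define equivariant Borel maps from $\Omega$ to each model of the construction in turn, beginning with the constant map to $Y_0$.
\begin{itemize}
\item To pass from $Y_n$ to $U_n$, use Theorem \ref{kst} to get a Borel proper $3$-coloring of the graph $\omega\sim s_n^{-1}\omega$. The maps $\chi_D$ of its color classes, padded with zeros, give a map to $Z_{s_n}$. Append the zero map to $A_n$ and this map.
\item To pass from $U_n$ to $V_n$, use the inclusion.
\item To pass from $V_n$ to $T_0$, append $(\chi_{D_i})_{i\le2^{n+1}}$.
\item To pass from $T_{j-1}$ to $T_j$, take a Borel maximal independent set $D$ for the graph $\omega\sim g\omega$, $g\in B_L\setminus\{e\}$. Each $\chi_D(\omega)$ is the indicator function of a maximal $L$-separated set, so it lies in the marker model. Append $\chi_D$ and apply the map of Lemma \ref{insertion}(3).
\end{itemize}
Let $\psi_n:\Omega\to Y_n$ be the resulting maps.

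Only the last operation alters layers already present. In that operation the sets $gD$, $g\in B_{L/2}$, are disjoint, so $\mu(D)\le1/|B_{L/2}|$. By Lemma \ref{insertion}(3) and rule (A), a given site is altered with probability at most $|B_R|\mu(D)\le2^{-n}/k$. It is therefore altered during round $n$ with probability at most $2^{-n}$. By the Borel--Cantelli lemma, there is an invariant conull Borel set $\Omega_0$ on which each site is altered only finitely often.

On $\Omega_0$, the maps $\psi_n$ converge pointwise to an equivariant Borel map $\psi$. It takes values in $X=\lim Y_n$. For $\omega\in\Omega_0$ and all large $n$, the values of $\psi(\omega)$ at $e$ in the layers of $F_n$ are $(1_{D_i}(\omega))_{i\le2^{n+1}}$. Hence $\psi$ is injective on $\Omega_0$. An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image. So $\psi$ is an isomorphism from $(\Omega,\mu)$ to $(X,\psi_*\mu)$. The action on $X$ does not depend on $(\Omega,\mu)$, which proves (1).
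\end{proof}

\end{document}
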